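\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{theorem}{Main Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition*}{Proposition}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\ad}{ad}

\begin{document}

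\title{Hypersurfaces whose cross-sections have an affine center}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A20, 53A07, 53A15, 17C36}
\keywords{Quadric hypersurfaces, ovaloids, affine symmetry, Jordan algebras}

\begin{abstract}
Call an ovaloid \emph{centered} if its affine symmetries have exactly one common fixed point. Suppose that a complete, connected, smooth hypersurface in $\R^n$, $n\ge3$, has a transverse hyperplane section that is an ovaloid, and that all such ovaloids are centered. We prove that the hypersurface is
\begin{itemize}
\item a cylinder over a centered ovaloid, or a quadric, or
\item one of finitely many hypersurfaces $\det(x-Q(y))=1$ built from Euclidean Jordan algebras, the simplest being $x_1\cdots x_n=1$.
\end{itemize}
All of these occur, and convexity of the sections is not needed. The theorems of B.~Solomon and M.~A.~Gur are the case in which every section is symmetric under a point reflection.
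\end{abstract}

\maketitle

\section{Introduction and Overview}

\subsection{Introduction and Main Theorem}

Solomon \cite{S12} for $n=3$, and Gur \cite{G} for $n\ge4$, characterized cylinders and quadrics in $\R^n$ by the central symmetry of their ovaloid sections. An \emph{ovaloid} is a compact, connected, embedded smooth hypersurface with definite second fundamental form. A point reflection is only one of many symmetries that single out a center. In the plane, for instance, every nontrivial rotation does so. In this paper we allow any group of affine symmetries that singles out a center, and we let the group depend on the section in an arbitrary way.

\begin{definition}[centered]
A compact hypersurface $\Gamma$ of an affine space $H$ is \emph{centered} if exactly one point of $H$ is fixed by all the affine automorphisms of $H$ that preserve $\Gamma$.
\end{definition}

\begin{definition}[cross-cut]
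A \emph{cross-cut} of an immersion $F\colon M^{n-1}\to\R^n$ is a compact component $\Gamma$ of $F^{-1}(H)$, where $H$ is a hyperplane transversal to $F$ along $\Gamma$. If $F$ is injective on $\Gamma$, we call the cross-cut \emph{embedded} and identify it with its image. An \emph{ovaloid cross-cut} is an embedded cross-cut that is an ovaloid of $H$.
\end{definition}

For $n\ge4$ ovaloids in $H$ are simply connected, so a cross-cut whose image is an ovaloid is automatically embedded.

\begin{definition}
The immersion $F$ has the \emph{centered ovaloid property} if
\begin{itemize}
\item it has an ovaloid cross-cut, and
\item all of its ovaloid cross-cuts are centered.
\end{itemize}
\end{definition}

Cylinders and quadrics are no longer the only examples. Take the hypersurface $x_1\cdots x_n=1$ in the positive orthant. A diagonal map of determinant one carries any of its cross-cuts into a hyperplane $x_1+\dots+x_n=t$, where the permutations of the coordinates act with a single fixed point. This is the first of the \emph{determinant hypersurfaces} of Definition~\ref{D:det}. There are finitely many in each dimension. In $\R^3$ there is only $x_1x_2x_3=1$, and in $\R^4$ there are two, given by
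\[
x_1x_2x_3x_4=1\qquad\text{and}\qquad(x_1-y_1^2)(x_2-y_2^2)=1
\]
with all factors positive. The positive definite $3\times3$ matrices of determinant one form an example in $\R^6$. We show that there is nothing else.

\begin{theorem}
Let $M^{n-1}$ be a connected manifold and $F\colon M\to\R^n$, $n\ge3$, a complete smooth immersion. Then $F$ has the centered ovaloid property if and only if it embeds $M$ onto an affine image of one of the following:
\begin{enumerate}
\item a cylinder over a centered ovaloid;
\item a component of one of the quadrics $|x|^2=1-z^2$, $|x|^2=z$, $|x|^2=z^2\pm1$ in $\R^{n-1}\times\R$;
\item a determinant hypersurface.
\end{enumerate}
The same holds with embedded cross-cuts in place of ovaloid cross-cuts. The base in \textup{(1)} is then any compact, connected, centered smooth hypersurface.
\end{theorem}

The fixed point cannot be relaxed to a fixed line: on every closed convex hypersurface of revolution, the symmetries of each cross-cut fix at most a line. The third family disappears under a simple condition on the groups. We regard the symmetries of a cross-cut as linear maps about its centroid.

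\begin{corollary}
Let $F$ be as in the theorem, with the centered ovaloid property. If no ovaloid cross-cut has a nonzero cubic form invariant under all its symmetries, then $F(M)$ is a cylinder or a quadric.
\end{corollary}

Since $-I$ preserves no nonzero cubic form, the corollary contains the main theorem of \cite{G}.

\subsection{Historical Background}

Blaschke \cite{B} proved that a smooth convex surface is a quadric if its nearly tangent plane sections are centrally symmetric. Solomon treated hypersurfaces of revolution \cite{S09}, and then all complete $C^2$ surfaces in $\R^3$ \cite{S12}. The result in higher dimensions is the following.

\begin{proposition*}[Gur \cite{G}]
Let $n\ge4$. If a proper, complete immersion of a connected $(n-1)$-manifold into $\R^n$ has an ovaloid cross-cut, and all such cross-cuts are centrally symmetric, then its image is a cylinder or a quadric.
\end{proposition*}

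Solomon \cite{S15} also studied central cross-cuts that are figure-eight curves, and conjectured that convexity is superfluous. All of these proofs use the pairing of opposite points of a section.

Other symmetries have been studied for compact bodies. Myroshnychenko, Ryabogin and Saroglou \cite{MRS1} showed that a star body is a ball if the orthogonal symmetries of each central section preserve no ellipsoid other than balls. For planar projections of convex bodies they found that rotations of order three are exceptional \cite{MRS2}. See \cite{AZ} for the general problem of recovering the symmetries of a convex body from those of its sections, and \cite{LS} for the related notion of pointwise symmetry in affine differential geometry.

The determinant hypersurfaces themselves are classical. They are level sets of characteristic functions of homogeneous convex domains in the sense of Vinberg \cite{V}. Those without the variable $y$ are affine spheres with parallel cubic form; see \cite{HLV,H}. What we prove is their characterization by sections.

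\subsection{Overview of the proof of main theorem}

As in \cite{S12,G}, we tilt the hyperplane of a cross-cut, straighten the curve of centers, prove a local version, and spread it by completeness. A point reflection commutes with every linear map, but our groups do not, and they could twist from one section to the next. Ruling this out is the main new difficulty. The steps are as follows.

\medskip\noindent
\textbf{Proposition \ref{P:poly}} (Polynomial lemma)\textbf{.} \emph{A tube with centered cross-cuts is either cylindrical, or lies in a level set of a polynomial whose restrictions to the cutting hyperplanes have all the symmetries of the cross-cuts.}

\medskip\noindent
\textbf{Propositions \ref{P:untwist} and \ref{P:axis}} (Untwisting and Axis lemmas)\textbf{.} \emph{In the second case, parallel cross-cuts have the same linear symmetries, and their centers lie on a line.}

\medskip\noindent
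\textbf{Proposition \ref{P:class}.} \emph{In the second case, the tube lies in a quadric or in a determinant hypersurface.}

\medskip
Tilting produces polynomial vector fields tangent to a section, as in the work of Ivanov, Mamaev and Nordskova on Banach's problem \cite{IMN}. In the first step these fields define an algebraic foliation of $\R^n$, and we locate its points of tangency with a general complex hyperplane. The Untwisting lemma comes from an integral identity for the support function. After it, the tilts extend to affine vector fields tangent to the tube. We classify their Lie algebra using a moment map argument of the kind introduced in \cite{KN}, and the Koecher--Vinberg construction of a Jordan algebra.

\section{Jordan Algebra and Determinant Hypersurface}

Here we define the third family and check that it has the centered ovaloid property.

\subsection{Euclidean Jordan algebras}\label{S:jordan}

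The facts in this subsection are in \cite[Chapters I--IV]{FK}. Let $(J,\circ)$ be a Euclidean Jordan algebra with unit $e$ and rank $r$. It is a direct sum of simple ideals. Each $x\in J$ can be written as $\sum_{j=1}^r\lambda_jc_j$, where the $c_j$ are orthogonal primitive idempotents with sum $e$. One sets $\tr x=\sum\lambda_j$ and $\det x=\prod\lambda_j$. For linear operators we write $\Tr$ and $\Det$. The elements with positive eigenvalues $\lambda_j$ form an open convex cone $\Omega$, self-dual for the inner product $\tr(x\circ x')$. On $\Omega$ the function $-\log\det$ has positive definite Hessian.

Let $S_a$ be multiplication by $a$, and $U_a=2S_a^2-S_{a^2}$. For $a\in\Omega$ the map $U_a$ preserves $\Omega$, sends $e$ to $a^2$, and multiplies $\det$ by $(\det a)^2$. Also $\exp(2S_a)=U_{\exp a}$. The skew elements of the Lie algebra of $\operatorname{Aut}\Omega$ are the derivations of $J$, and they are spanned by the commutators $[S_a,S_b]$.

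Conversely, let $\Omega$ be a homogeneous self-dual cone in a Euclidean space $J$, and let $e\in\Omega$ have a stabilizer consisting of orthogonal maps. The Koecher--Vinberg theorem \cite[Theorem III.3.1]{FK} makes $J$ a Euclidean Jordan algebra with unit $e$ and cone $\Omega$. Its multiplication operators are the symmetric elements of the Lie algebra of $\operatorname{Aut}\Omega$.

\subsection{The examples}

A \emph{representation} of $J$ on a Euclidean space $E$, possibly zero, is a linear map $\phi$ from $J$ to the symmetric operators on $E$ with $\phi(e)=I$ and $\phi(x^2)=\phi(x)^2$. It defines a quadratic map $Q\colon E\to J$ by
\[
\tr\bigl(x\circ Q(y)\bigr)=\phi(x)y\cdot y .
\]
In particular $\tr Q(y)=|y|^2$. Put $\Theta(x,y)=x-Q(y)$.

\begin{definition}[determinant hypersurface]\label{D:det}
Let $(J,\phi)$ be a direct sum of one or more copies of a pair $(J_1,\phi_1)$ with $J_1$ simple. Assume that $r\ge3$, or that $r=2$ and $E\ne0$. The associated \emph{determinant hypersurface} is
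\[
\cM=\{(x,y)\in J\oplus E:\ \Theta(x,y)\in\Omega,\ \det\Theta(x,y)=1\}.
\]
\end{definition}

The excluded cases give paraboloids and convex hyperboloids.

\begin{proposition}\label{P:examples}
A determinant hypersurface is complete, connected, convex and affinely homogeneous, and it has the centered ovaloid property.
\end{proposition}

\begin{proof}
For $a\in\Omega$ the operator $\phi(a)$ is positive definite. Hence $\Theta^{-1}(\Omega)$ is convex, and $-\log\det\Theta$ has positive definite Hessian there. This function tends to infinity at the boundary. So $\cM$ has definite second fundamental form and bounds a closed convex set containing no line. Its cross-cuts are therefore ovaloids, each parallel to a tangent hyperplane.

Since $\phi(U_ax)=\phi(a)\phi(x)\phi(a)$, we have $Q(\phi(a)y)=U_aQ(y)$. Thus the affine maps
\[
(x,y)\mapsto\bigl(x+Q(y+v)-Q(y),\,y+v\bigr),\qquad(x,y)\mapsto\bigl(U_ax,\,\phi(a)y\bigr),
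\]
with $v\in E$, $a\in\Omega$ and $\det a=1$, generate a group acting transitively on $\cM$. It is then enough to examine the hyperplanes $\tr x=t$, which are parallel to the tangent hyperplane at $(e,0)$.

These hyperplanes and $\cM$ are preserved by $y\mapsto-y$, by the permutations of the copies of $(J_1,\phi_1)$, and by the flows of the commutators $([S_a,S_b],\frac14[\phi(a),\phi(b)])$. Let $(x,y)$ be a common fixed point. Then $y=0$ and $a\circ(b\circ x)=b\circ(a\circ x)$ for all $a,b$. So $S_aS_x=S_{a\circ x}$ is symmetric, $S_x$ commutes with every $S_a$, and the eigenspaces of $S_x$ are ideals. Hence $x$ is a combination of the units of the simple ideals, and the permutations force $x\in\R e$.
\end{proof}

Write $x=(1+z)e+w$ with $\tr w=0$. Expanding $\log\det\Theta$ shows that, near $(e,0)$, the hypersurface is the graph
\begin{equation}\label{E:cubic}
rz=|y|^2+\tfrac12\tr w^2-\bigl(\tfrac13\tr w^3+\phi(w)y\cdot y\bigr)+O\bigl(|w|^4+|y|^4\bigr).
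\end{equation}
Our assumption on $r$ and $E$ says exactly that the cubic term is not zero.

\section{Tube and Symmetry Group}

This section sets up the family of cross-cuts near a given one and collects the tools used later. Throughout, $d=n-1\ge2$, $V=\R^d$ and $\R^n=V\times\R$.

\subsection{The tube}

Choose coordinates $(x,z)$ in which a given embedded cross-cut lies in $z=0$. The immersion embeds a neighborhood of it onto a \emph{tube} $\cT$. For $\xi=(a,b)\in V^*\times\R$ let $H_\xi$ be the hyperplane $z=b+a\cdot x$, which we identify with $V$ by the coordinate $x$. For small $\xi$ the sets $\Gamma_\xi=\cT\cap H_\xi$ are embedded cross-cuts depending smoothly on $\xi$, and they are ovaloids if $\Gamma_0$ is one.

Let $c(\xi)$ be the centroid of the domain bounded by $\Gamma_\xi$, and let $K_\xi\subseteq GL(V)$ be the compact group of linear maps preserving $\Gamma_\xi-c(\xi)$. Every affine symmetry fixes the centroid. So $\Gamma_\xi$ is centered if and only if $K_\xi$ fixes no nonzero vector, or equivalently no nonzero covector.

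\begin{lemma}\label{L:groups}
Near any $\xi_0$ there is a smooth map $\xi\mapsto A_\xi\in GL(V)$ with $K_\xi\subseteq A_\xi K_{\xi_0}A_\xi^{-1}$. For a dense set of $\xi_0$, equality holds near $\xi_0$.
\end{lemma}

\begin{proof}
Normalize each domain by the inverse square root of its covariance matrix, so that $K_\xi\subseteq O(d)$. A bounded smooth domain is determined by its moments, and descending chains of compact Lie groups terminate. So $K_{\xi_0}$ is the stabilizer of a finite list $m(\xi_0)$ of moment tensors. The nearest point projection onto the orbit of $m(\xi_0)$ is smooth and equivariant near that orbit. It sends $m(\xi)$ to $A_\xi m(\xi_0)$, with $A_\xi\in O(d)$ smooth, and this gives the inclusion. In any open set, choose $\xi_0$ to minimize first the dimension and then the number of components of $K_{\xi_0}$. The inclusion is then an equality.
\end{proof}

\begin{remark}
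By the lemma, the set of $\xi$ with $\Gamma_\xi$ centered is closed. By Sard's theorem it therefore suffices to impose our hypothesis for hyperplanes that are transversal to $F$ everywhere, as is done in \cite{G}.
\end{remark}

\subsection{Polynomial families}

Let $\cU$ be a nonempty convex open set of parameters $\xi$. To \emph{shrink} $\cU$ is to replace it by some nonempty convex open subset. A dot denotes $\partial/\partial b$. The map
\[
\pi\colon\cU\times V\to\R^n,\qquad\pi(\xi,x)=(x,\,b+a\cdot x),
\]
is a submersion with connected fibers. Their tangent spaces are spanned by the commuting fields
\[
\Xi_i=\partial_{a_i}-x_i\partial_b,\qquad i=1,\dots,d.
\]
A \emph{polynomial family} is a smooth function on $\cU\times V$, possibly vector valued, that is a polynomial of bounded degree in $x$.

\begin{remark}\label{R:select}
Suppose that for each $\xi$ we have a module $\R[x]u_\xi\ne0$ of vector valued polynomials, with $\deg u_\xi$ bounded. Suppose also that for each $m$ its elements of degree at most $m$ form the kernel of a matrix depending smoothly on $\xi$. Then $\deg u_\xi$ is lower semicontinuous. On the open set where it takes its largest value $m$, that kernel is a line. So after shrinking $\cU$ the generators $u_\xi$ can be chosen to form a polynomial family.
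\end{remark}

\begin{lemma}[Descent]\label{L:descent}
Let $u\not\equiv0$ be a polynomial family with $\Xi_iu=\lambda_iu$, where each $\lambda_i(\xi,\cdot)$ is a scalar polynomial. After shrinking $\cU$, we have $u=\mu(\xi)\,f\circ\pi$ for a polynomial map $f$ on $\R^n$ and a nowhere zero function $\mu$.
\end{lemma}

\begin{proof}
Shrink $\cU$ so that $u$ has constant degree $m$, with top part $u_m$. The $\lambda_i$ are then smooth and of degree at most one in $x$. Their linear parts $\ell_i$ satisfy $\ell_iu_m=-x_i\dot u_m$. Since $d\ge2$, it follows that $\ell_i=\kappa(\xi)x_i$. Multiplying $u$ by $\exp\int\kappa\,db$, we may assume that the $\lambda_i$ depend only on $\xi$.

Now $[\Xi_i,\Xi_j]=0$ gives $\Xi_i\lambda_j=\Xi_j\lambda_i$. This says that $\dot\lambda_i=0$ and that $\sum\lambda_i\,da_i$ is closed. After multiplying $u$ by a function of $a$, we get $\Xi_iu=0$, so $u=f\circ\pi$ with $f$ smooth on the image of $\pi$. At each point the derivative of $f$ of order $m+1$ vanishes in an open set of directions. So it vanishes, and $f$ is a polynomial.
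\end{proof}

\subsection{Quoted results}

We use four theorems besides those of Subsection~\ref{S:jordan}.
\begin{itemize}
\item[(Q1)] A smooth hypersurface contained in the zero set of a nonzero polynomial is real analytic \cite[Chapter VI, Proposition 3.11]{M}.
\item[(Q2)] A connected immersed hypersurface of dimension at least two, with definite second fundamental form and complete Blaschke metric, is Euclidean complete \cite{TW}. It is then embedded as the boundary of a closed convex set \cite{Sa}.
\item[(Q3)] A smooth convex function on $\R^d$ whose Hessian has constant positive determinant is a quadratic polynomial (J\"orgens, Calabi, Pogorelov; see \cite{P}).
\item[(Q4)] A reductive Lie algebra has no cohomology with values in a nontrivial finite dimensional simple module \cite[Theorem 10]{HS}. By the long exact sequence, the same holds for modules with no trivial composition factor. So an affine action whose linear part is such a module has exactly one fixed point.
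\end{itemize}

\section{Proof of Main Theorem}

In Subsections \ref{S:poly}--\ref{S:class}, $\cT$ is a tube whose cross-cuts $\Gamma_\xi$, $\xi\in\cU$, are all centered. By Lemma~\ref{L:groups} we may shrink $\cU$ so that $K_\xi=A_\xi KA_\xi^{-1}$ for a fixed group $K$. Whenever we shrink $\cU$, we replace $\cT$ by the open part swept out by the remaining cross-cuts.

\subsection{The invariant polynomial}\label{S:poly}

The aim of this subsection is to replace the tube by an algebraic object.

\subsubsection{An algebraic foliation}

The group $K$ acts on $\cU\times V$ by
\[
T_k(\xi,x)=\bigl(\xi,\ c(\xi)+A_\xi kA_\xi^{-1}(x-c(\xi))\bigr),
\]
and this action preserves $\pi^{-1}(\cT)$. Let $\nu$ be a conormal field of $\cT$.

\begin{lemma}\label{L:form}
After shrinking $\cU$, there is a closed decomposable $q$-form $\omega\ne0$ on $\R^n$, with $q\ge1$ and polynomial coefficients, such that
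\begin{enumerate}
\item the restrictions of the coefficients of $\omega$ to each $H_\xi$ have no common factor;
\item $T_k^*\pi^*\omega=\pm\pi^*\omega$ for all $k\in K$;
\item $\nu\wedge\omega=0$ on $\cT$.
\end{enumerate}
\end{lemma}

Polynomials with no common factor cannot all vanish on an open piece of a hypersurface. So (1) implies that $\omega\ne0$ on a dense subset of each $\Gamma_\xi$.

\begin{proof}
Let $\cL$ be the Lie algebra generated by the fields $(T_k)_*\Xi_i$. Its elements are tangent to $\pi^{-1}(\cT)$, and their coefficients are polynomial families. Let $q\ge0$ be the least codimension of the span of $\cL$ at a point. Choose elements of $\cL$ that form a basis of this span at such a point, and contract the standard volume form with them. We obtain a decomposable $q$-form $\tilde\omega$. After shrinking $\cU$, it is nonzero on a dense subset of each $\{\xi\}\times V$, and where it is nonzero its kernel is the span of $\cL$.

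This kernel contains the $\Xi_i$. So $\tilde\omega$ is a combination of the pullbacks of the coordinate $q$-forms of $\R^n$, and its coefficient vector is a polynomial family. Divide that vector by the greatest common divisor of its entries. The quotient $u$ generates the module of polynomial vectors parallel to it, so by Remark~\ref{R:select} it may be taken to be a polynomial family. The kernel is involutive, so $\Xi_iu$ is parallel to $u$, and hence is a polynomial multiple of $u$. Lemma~\ref{L:descent} gives a form $\omega$ satisfying (1), with $\pi^*\omega$ parallel to $\tilde\omega$.

Since $T_k$ preserves $\cL$, the form $T_k^*\pi^*\omega$ is a multiple of $\pi^*\omega$. By (1) the factor is a polynomial in $x$. The same holds for $k^{-1}$, so the factor is independent of $x$. For each $\xi$ it is a real character of the compact group $K$. This proves (2).

By (2), the generators of $\cL$ lie in the kernel of $\pi^*d\omega$. This form is closed, so all of $\cL$ lies in its kernel. A $(q+1)$-form whose kernel has codimension at most $q$ is zero. Thus $d\omega=0$.

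Suppose that (3) fails, as it does if $q=0$. Shrink $\cU$ so that all the sets $\Gamma'_\xi=\Gamma_\xi\cap\{\nu\wedge\omega\ne0\}$ are nonempty. They are invariant under $K$ by (2). The form $\tilde\omega$ vanishes on them, because $\cL$ is tangent to $\pi^{-1}(\cT)$. So the ideal of polynomials vanishing on $\Gamma'_\xi$ is nonzero. It is generated by the product $u_\xi$ of the irreducible polynomials that vanish on some open piece of $\Gamma'_\xi$. Remark~\ref{R:select} applies, with the matrices of the quadratic form $g\mapsto\int_{\Gamma_\xi}g^2|\nu\wedge\omega|^2$. The polynomial $\Xi_iu$ vanishes on $\Gamma'_\xi$, so by Lemma~\ref{L:descent} we may take $u=f\circ\pi$.

As above, $u\circ T_k=\pm u$. Hence $\cL$ annihilates $u$, and $df\wedge\omega=0$. The partial derivatives of $u_\xi$ cannot all lie in the ideal, so $df$ is a nonzero multiple of $\nu$ at some point of $\Gamma'_\xi$. This contradicts the definition of $\Gamma'_\xi$.
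\end{proof}

\subsubsection{Tangent hyperplanes}

Let $g$ be a function with $dg\ne0$. Its \emph{hyperplane map} sends a point to the affine tangent hyperplane of the level set of $g$ through that point. A vector $v$ is in the kernel of the differential of this map if and only if $dg(v)=0$ and $D^2g(v,\cdot)$ is a multiple of $dg$. So the differential is invertible exactly when the level set has nondegenerate second fundamental form.

\begin{proposition}[Polynomial lemma]\label{P:poly}
After shrinking $\cU$, either $\cT$ is tangent to a constant direction, or there is a polynomial $f$ on $\R^n$, constant on $\cT$, such that each polynomial
\[
G(y)=G(y,\xi)=f\bigl(\pi(\xi,c(\xi)+y)\bigr),\qquad\xi\in\cU,
\]
has these properties:
\begin{enumerate}
\item $G$ is $K_\xi$-invariant;
\item $\nabla G(0)=0$, the Hessian $D^2G(0)$ is invertible, and $\dot G(0)\ne0$;
\item $\nabla G\ne0$ on a dense subset of $\Gamma_\xi-c(\xi)$.
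\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal N$ be the set of pairs $(p,H)$, where $p\in\mathbb C^n$, $\omega(p)\ne0$, and $H$ is a complex hyperplane through $p$ whose conormal $\eta$ satisfies $\eta\wedge\omega(p)=0$. This is a smooth irreducible variety of dimension $n+q-1$. Let $\gamma(p,H)=H$.

\medskip
\textbf{Case 1: $\gamma$ is dominant.} After shrinking $\cU$, each $H_\xi$ is a regular value in the image of $\gamma$. Let $p=\pi(\xi,x)$, with $x$ complex, lie in its fiber. The conormal of $H_\xi$ pulls back at $(\xi,x)$ to $\theta=db+x\cdot da$, so $\theta\wedge\pi^*\omega=0$ there. Regard $\theta$ as a form with constant coefficients. It is preserved by $T_k$, which does not move $\xi$. Lemma~\ref{L:form}(2) is a polynomial identity in $x$, and so holds for complex $x$. Therefore $\theta\wedge\pi^*\omega=0$ and $\pi^*\omega\ne0$ at $T_k(\xi,x)=(\xi,x')$. Contracting with $\Xi_i$ at that point gives
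\[
0=\theta(\Xi_i)=x_i-x_i'.
\]
So $x$ is fixed by the whole group, and $x=c(\xi)$.

The fiber is a single point and has dimension $q-1$. Hence $q=1$ and $\omega=df$ for a polynomial $f$, which is constant on $\cT$. At the center, $df$ is a nonzero conormal of $H_\xi$. The map $\gamma$ is the hyperplane map of $f$, and it is regular there. This gives (2). Next, $T_k$ fixes the point $(\xi,c(\xi))$ and the nonzero covector $\pi^*df$ at that point. So the sign in Lemma~\ref{L:form}(2) is positive, and (1) follows. Property (3) follows from Lemma~\ref{L:form}(1) and transversality.

\medskip
\textbf{Case 2: $\gamma$ is not dominant.} Then $d\gamma$ is nowhere surjective. The hyperplane map of a local first integral of $\ker\omega$ factors through $\gamma$, so the level sets of every such integral have degenerate second fundamental form.

Change coordinates so that one of our hyperplanes is $H=\{z=0\}$. Its cross-cut is compact, so it has a point $p$ where its second fundamental form is definite and $\omega(p)\ne0$. Near $p$ choose independent first integrals $f_1,\dots,f_q$ of $\ker\omega$ with $\cT=\{f_1=0\}$. The second fundamental form of the level sets of $f_1$ is degenerate, but is definite on horizontal vectors. So it is semidefinite, and its kernel is spanned by a field $\rho$ with $dz(\rho)=1$. As on every hypersurface with constant nullity, the integral curves of $\rho$ are segments along which the tangent hyperplane is constant.

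At a point $p'$ near $p$, consider the first integral $f_1\pm(f_j-f_j(p'))^2$. Its Hessian at $p'$ is $D^2f_1\pm2\,df_j^2$. For one choice of sign this is definite on $\ker df_1$, unless $df_j(\rho)=0$. Hence $\rho\in\ker\omega$, and the flow of $\rho$ preserves $\omega$.

Put $\psi(x,s)=x+s\rho(x)$ for $x\in H$ near $p$ and $s\in\R$. For small $s$, the vector $\rho(x)$ lies in the kernel of $\omega(\psi(x,s))$, and $\psi^*\omega$ is the pullback of $\omega|_H\ne0$ under $(x,s)\mapsto x$. Both statements are polynomial identities in $s$, so they hold for all $s$. Thus $\omega$ has no zero on the line $\psi(x,\R)$, and this line lies in a leaf of $\ker\omega$. We can therefore continue $f_1$, as a first integral without critical points, along any compact segment of it. We have $f_1(\psi(x,s))=f_1(x)$.

Let $W=H\cap\ker df_1(x)$, and let $D\rho$ be the derivative of $\rho|_H$ at $x$, an operator on $H$. For small $s$ the map $\psi(\cdot,s)$ carries a horizontal slice of a level set to another one, keeping the normals. So $D\rho$ preserves $W$ and is self-adjoint there with respect to the definite second fundamental form. For all but finitely many $s$, the differential of $\psi$ maps $W\oplus\R$ onto $W\oplus\R\rho$. By continuity,
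\[
\ker df_1(\psi(x,s))=\ker df_1(x)\quad\text{for all }s.
\]
Suppose that $v+s\,D\rho\,v=0$. Differentiating $f_1\circ\psi=f_1$ gives $v\in W$. Differentiating the displayed identity then shows that the normal is stationary in the direction $v$, so $v=0$. Thus $D\rho$ has no nonzero real eigenvalue. It follows that $D\rho$ vanishes on $W$ and on $H/W$.

So on $H$ the field $\rho$ is a function of $f_1$, and its derivative with respect to $f_1$ is a vector tangent everywhere to the corresponding level set in $H$. That level set has definite second fundamental form, so the derivative is zero. Hence $\rho$ is constant.

The tangent hyperplanes of the level sets of $f_1$ now fill an open subset of the $(n-1)$-dimensional space of hyperplanes parallel to $\rho$. The Zariski closure of $\gamma(\mathcal N)$ is irreducible of dimension at most $n-1$, so it consists of hyperplanes parallel to $\rho$. By Lemma~\ref{L:form}(3), $\rho$ is tangent to all of $\cT$.
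\end{proof}

\subsection{Untwisting and straightening}

From here to the end of Subsection~\ref{S:class} we assume the second alternative of Proposition~\ref{P:poly}, with $\cU$ a product of a ball and an interval. For $\tau\in V^*$ put
\[
D_\tau=\tau\cdot\partial_a-(\tau\cdot c)\,\partial_b,\qquad P\tau=D_\tau c .
\]
The field $D_\tau$ tilts the hyperplane about its center. In terms of $G$, the equations $\Xi_i(f\circ\pi)=0$ read
\begin{equation}\label{E:transport}
D_\tau G-P\tau\cdot\nabla G=(\tau\cdot y)\bigl(\dot G-\dot c\cdot\nabla G\bigr).
\end{equation}
The terms linear in $y$ give $P=-\dot G(0)\,D^2G(0)^{-1}$. So $P$ is symmetric, invertible and $K_\xi$-invariant.

Write $\equiv$ for equality modulo $K_\xi$-invariant polynomials. The polynomial $G(A_\xi y,\xi)$ is $K$-invariant for every $\xi$, and so are its derivatives in $\xi$. Together with \eqref{E:transport} this gives
\begin{align}
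\dot G&\equiv-By\cdot\nabla G,&B&=\dot AA^{-1},\label{E:B}\\
(\tau\cdot y)\dot G&\equiv-(P\tau+\tilde C_\tau y)\cdot\nabla G,&\tilde C_\tau y&=(D_\tau A)A^{-1}y-(\tau\cdot y)\dot c.\label{E:C}
\end{align}

\begin{proposition}[Untwisting lemma]\label{P:untwist}
The group $K_{(a,b)}$ does not depend on $b$.
\end{proposition}

\begin{proof}
Fix $\xi$, use a $K_\xi$-invariant inner product on $V$, and write $\Gamma=\Gamma_\xi-c(\xi)$. Fix $k\in K_\xi$ and put $B'=B-kBk^{-1}$. By \eqref{E:B},
\[
\dot G-\dot G\circ k^{-1}=-B'y\cdot\nabla G .
\]
Substitute $k^{-1}y$ and $k^{-1}\tau$ into \eqref{E:C}, and subtract the result from \eqref{E:C}. The terms with $P$ cancel, because $P$ is invariant. We find matrices $C'_\tau$, linear in $\tau$, such that
\[
Y_\tau\cdot\nabla G\equiv0,\qquad\text{where }\ Y_\tau(y)=(\tau\cdot y)B'y-C'_\tau y .
\]
Let $\bar Y_\tau$ be the average of the vector field $Y_\tau$ over $K_\xi$, with $\tau$ held fixed. Then $Y_\tau-\bar Y_\tau$ annihilates $G$, so it is tangent to $\Gamma$.

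Let $h(t)=\max_{y\in\Gamma}t\cdot y$ be the support function. It is invariant, and positive for $t\ne0$. For almost every $t$, the point $\nabla h(t)$ lies on $\Gamma$ and $t$ is normal to $\Gamma$ there. Hence $t\cdot Y_\tau(\nabla h)=t\cdot\bar Y_\tau(\nabla h)$ is an invariant function of $t$. As there is no nonzero invariant vector,
\[
\int_V\ell(t)\,\bigl(t\cdot Y_\tau(\nabla h)\bigr)e^{-h}\,dt=0
\]
for every linear function $\ell$. Take for $\tau$ the $i$th basis vector, take $\ell(t)=(B'^{T}t)_i$, and sum over $i$. With the quadratic vector field $Z(t)=(C'_{B'^Tt})^Tt$, the result is
\[
\int_V(t\cdot B'\nabla h)^2e^{-h}\,dt=\int_V(Z\cdot\nabla h)\,e^{-h}\,dt=\int_V(\divg Z)\,e^{-h}\,dt=0 .
\]
The last integral vanishes because $\divg Z$ is linear and $h$ is invariant.

So $t\cdot B'\nabla h(t)=0$ almost everywhere. If $\Gamma$ is an ovaloid, this says that $B'y$ is tangent to $\Gamma$. In general it says so near a point of $\Gamma$ farthest from the origin, and then everywhere, since $\Gamma$ is connected and analytic by (Q1). Thus $B-kBk^{-1}$ lies in the Lie algebra of $K_\xi$ for every $k$.

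Averaging over $k$, we see that $B$ is the sum of an element of that Lie algebra and a matrix commuting with $K_\xi$. So $A^{-1}\dot A$ always lies in the Lie algebra of the normalizer of $K$, and $AKA^{-1}$ is independent of $b$.
\end{proof}

We may now choose $A$ to depend only on $a$. Average \eqref{E:C} over $K_\xi$, acting on both $y$ and $\tau$. The invariant remainder and the term with $\dot c$ average to zero, since there are no invariant covectors or vectors. We obtain the exact equation
\begin{equation}\label{E:main}
(\tau\cdot y)\dot G+(P\tau+C_\tau y)\cdot\nabla G=0 .
\end{equation}
Here $\tau\mapsto C_\tau$ is $K_\xi$-equivariant, smooth in $a$, and independent of $b$. Equivariance implies $\Tr C_\tau=0$.

\begin{proposition}[Axis lemma]\label{P:axis}
The center $c(a,b)$ is an affine function of $b$.
\end{proposition}

\begin{proof}
By \eqref{E:transport} and \eqref{E:main}, the operator $\delta=D_\tau+(C_\tau y+(\tau\cdot y)\dot c)\cdot\nabla$ annihilates $G$. Differentiating in $b$ gives
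\[
\delta\dot G=(\tau\cdot\dot c)\,\dot G-(\tau\cdot y)\,\ddot c\cdot\nabla G .
\]
Apply $\delta$ to \eqref{E:main}. The commutator of $\delta$ with an affine field in $y$ is again such a field, and \eqref{E:main} itself eliminates every product of $\dot G$ with a linear function. We are left with $Y\cdot\nabla G=0$, where
\[
Y=(\tau\cdot y)^2\,\ddot c+Ny+w
\]
for some matrix $N$ and vector $w$. Since $D^2G(0)$ is invertible, $w=0$. The field $Y$ is tangent to $\Gamma_\xi-c$, which bounds a domain $\Lambda$ with centroid $0$. Therefore
\[
0=\int_\Lambda\divg\bigl((\tau\cdot y)Y\bigr)\,dy=3\,(\tau\cdot\ddot c)\int_\Lambda(\tau\cdot y)^2\,dy
\]
for every $\tau$, and $\ddot c=0$.
\end{proof}

\subsection{Classification of the tube}\label{S:class}

This subsection is devoted to the following statement.

\begin{proposition}\label{P:class}
For fixed $a$, the tube formed by the cross-cuts $\Gamma_{(a,b)}$ lies in a quadric or in an affine image of a determinant hypersurface.
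\end{proposition}

\subsubsection{The Lie algebra}

Call this tube $\cT$. By the Axis lemma there are affine coordinates $(y,z)$ in which its cross-cuts are horizontal and are centered on the $z$-axis. Write $\R^n=V\oplus\R e$. Let $K$ now denote their common symmetry group, extended by $Ke=e$, and let $\fk$ be its Lie algebra. We may assume that $z=0$ is one of the heights, and that the domain at that height has covariance matrix $I$. Then $K\subseteq O(V)$, and we identify $V^*$ with $V$.

By its definition and the Axis lemma, $P=P_0+zP_1$ is affine in $z$. Define linear maps of $\R^n$ by
\[
L_\tau(y+ze)=C_\tau y+zP_1\tau+(\tau\cdot y)e .
\]
Equation \eqref{E:main} says that the affine fields $X_\tau=L_\tau+P_0\tau$ annihilate $f$. So they are tangent to $\cT$.

\begin{remark}\label{R:integral}
The $X_\tau$ span a hyperplane at each point near the origin. So a polynomial $\Delta$ annihilated by all of them satisfies $d\Delta\wedge df=0$, and hence is constant on $\cT$.
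\end{remark}

We take brackets of affine fields as matrix commutators. The $e$-component of $[X_\tau,X_\sigma]$ is $\theta\cdot y$, where $\theta=C_\sigma^T\tau-C_\tau^T\sigma$. Thus $[X_\tau,X_\sigma]-X_\theta$ is a horizontal affine field tangent to $\cT$. Its flow preserves every slice and its centroid, so it belongs to $\fk$. Consequently
\[
\fg=\fk\oplus\{L_\tau:\tau\in V\}
\]
is a Lie algebra normalized by $K$. For $Y\in\fk+L_\tau$ write $\tau(Y)=\tau$, so that $z\circ Y=\tau(Y)\cdot y$. Let $\cG$ be the connected linear group with Lie algebra $\fg$. It has determinant one on every subspace invariant under $\fg$ and $K$, since the trace of $L_\tau$ there is an invariant linear function of $\tau$.

Call a symmetric $K$-invariant operator $P$ on $V$ \emph{admissible} if
\begin{equation}\label{E:cocycle}
P\tau([Y,Y'])=YP\tau(Y')-Y'P\tau(Y)\qquad(Y,Y'\in\fg).
\end{equation}
This means that $Y\mapsto Y+P\tau(Y)$ is an affine action of $\fg$, which we call the \emph{$P$-action}. We have just seen that $P_0$ is admissible. Moving the origin to $z_0e$ turns the $P_0$-action into the $(P_0+z_0P_1)$-action.

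The identity is admissible too. Let $\Gamma=\partial\Lambda$ be the slice at height zero, with outer unit normal $\mathbf n$, and let $v$ be the normal velocity of the slices there. Tangency of $X_\tau$ means $(\tau\cdot y)v=(P_0\tau+C_\tau y)\cdot\mathbf n$. By the divergence theorem,
\[
\int_\Gamma(\tau\cdot y)(\sigma\cdot y)\,y\,v=|\Lambda|\,(C_\tau+C_\tau^T)\sigma .
\]
The left side is symmetric in $\tau$ and $\sigma$. So $C_\tau\sigma-C_\sigma\tau=\theta$, which is \eqref{E:cocycle} for $P=I$.

\subsubsection{A convex orbit}

\begin{lemma}\label{L:orbit}
Let $P$ be admissible and positive definite. The orbit of $0$ under the $P$-action bounds a closed $K$-invariant convex set $\cD_P$, which meets $\{z\le0\}$ only at $0$. Its recession cone $R$ does not depend on $P$. The nonzero covectors that are positive on $R\setminus\{0\}$ are exactly the positive multiples of $z\circ g$, $g\in\cG$.
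\end{lemma}

\begin{proof}
The orbit is an immersed hypersurface, given near $0$ by $z=\frac12P^{-1}y\cdot y+O(|y|^3)$. A group of volume preserving affine maps acts transitively on it. So its second fundamental form is definite, and its Blaschke metric is homogeneous and hence complete. By (Q2) it bounds a convex set $\cD_P$ as stated. The covector $z$ is positive on $R\setminus\{0\}$, and $\cG$ preserves $R$. Conversely, a nonzero covector that is positive on $R\setminus\{0\}$ attains its minimum on $\cD_P$ at a point of the orbit, and so is a positive multiple of some $z\circ g$. This description shows that $R$ is independent of $P$.
\end{proof}

Let $J$ be the span of $R$. It is invariant under $\cG$ and $K$. If $R\ne0$, let $\Omega$ be its relative interior. Averaging a point of $\Omega$ over $K$ shows that $e\in\Omega$.

\begin{lemma}\label{L:small}
If $\dim J\le1$, then $\cT$ lies in a quadric.
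\end{lemma}

\begin{proof}
If $J=0$, then $\cD_I$ is compact. So $\cG$ preserves an inner product, and $\fg$ is reductive. By Lemma~\ref{L:orbit} it acts irreducibly on $\R^n$. By (Q4) the $P_0$-action has a fixed point. Apply Remark~\ref{R:integral} to the squared distance from that point.

If $J=\R e$, then $\cG$ fixes $e$, so $P_1=0$. For $P$ as in Lemma~\ref{L:orbit}, the function $\Psi(t)=\max_{\cD_P}(t\cdot y-z)$ is finite, smooth and convex on $V$, with $D^2\Psi(0)=P$. The group $\cG$ acts transitively on the covectors $z-t\cdot y$, by volume preserving affine maps of $t$. These maps change $\Psi$ only by affine functions. So $\Det D^2\Psi$ is constant, and $D^2\Psi=P$ everywhere by (Q3). Its invariance gives $C_\tau P+PC_\tau^T=0$.

Take $P=I$, and then $P=I+\epsilon P_0$ with $\epsilon$ small. We find that $C_\tau$ is skew and commutes with $P_0$. Hence every $X_\tau$ annihilates $z-\frac12P_0^{-1}y\cdot y$, and Remark~\ref{R:integral} applies.
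\end{proof}

\subsubsection{The Jordan algebra}

Assume from now on that $\dim J\ge2$. Let $J_0=J\cap V$, and let $E$ be the orthogonal complement of $J_0$ in $V$, so that $\R^n=J\oplus E$. By \eqref{E:cocycle} with $P=I$,
\[
\fl=\{Y\in\fg:\tau(Y)\in J_0\}
\]
is a subalgebra. Let $\bar\fl$ be its restriction to $J$, and let $\fn$ be the ideal of elements of $\fg$ that vanish on $J$.

The characteristic function $\varphi(x)=\int_{\Omega^*}e^{-\lambda(x)}d\lambda$ of $\Omega$ is invariant under $\cG$ and $K$, and $\log\varphi$ has positive definite Hessian \cite[Section I.3]{FK}. Give $J$ the inner product $(\cdot,\cdot)=D^2\log\varphi(e)/\dim J$, and take transposes on $J$ with respect to it. By homogeneity and $K$-invariance,
\[
(e,\cdot)=-D\log\varphi(e)/\dim J=z .
\]
For $Y\in\fg$, differentiate the identity $D\log\varphi(x)(Yx)=0$ at $e$. This gives
\begin{equation}\label{E:Ye}
Y^Te=Ye\quad\text{on }J .
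\end{equation}
So $Ye=0$ if and only if $\tau(Y)\in E$, and in that case $Y$ is skew on $J$.

\begin{lemma}\label{L:jordan}
The space $J$ is a Euclidean Jordan algebra of rank $r\ge2$, with unit $e$, cone $\Omega$ and trace $\tr=rz$, on which $K$ acts by automorphisms. The algebra $\bar\fl$ is spanned by the derivations and the multiplications by elements of $J_0$. Moreover $\tau(\fn)=E$.
\end{lemma}

\begin{proof}
For $w\in J_0$ there is a unique $\tau\in J_0$ with $L_\tau e=w$. Let $Y_w$ be the restriction of this $L_\tau$ to $J$, with symmetric part $S_w$ and skew part $A_w$. By \eqref{E:Ye}, $S_we=w$ and $A_we=0$. The symmetric part of any $Y\in\bar\fl$ is $S_{Ye}$, and its skew part kills $e$. Applied to $[Y_w,Y_{w'}]$, these two facts show that $S_ww'=S_{w'}w$, and that
\[
T(w,w')=[A_w,S_{w'}]-S_{A_ww'}
\]
is symmetric in $w$ and $w'$. The operator $T(w,w')$ is symmetric and kills $e$, and $T(w,w')w''$ is symmetric in $w'$ and $w''$. Hence $(T(w,w')w'',w''')$ is a totally symmetric form on $J_0$. Since $\Tr T(w,w')=0$, all its traces vanish. So $\sum T(w_i,w_i)=0$ for an orthonormal basis $w_i$ of $J_0$. The vector $\sum A_{w_i}w_i\in J_0$ is $K$-invariant, hence zero. With $Y_i=Y_{w_i}$ we conclude that
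\[
\textstyle\sum_i[Y_i,Y_i^T]=2\sum_i[A_{w_i},S_{w_i}]=0 .
\]

Give $\mathfrak{gl}(J)$ the inner product $\Tr XY^T$. The adjoint of $N_i=\ad Y_i$ is $N_i^T=\ad Y_i^T$, so $\sum[N_i,N_i^T]=0$. Let $\Pi$ be the orthogonal projection onto $\bar\fl$. Since $N_i\Pi=\Pi N_i\Pi$, in the Hilbert--Schmidt norm we have
\[
\textstyle0=\sum_i\bigl(\|N_i^T\Pi\|^2-\|N_i\Pi\|^2\bigr)=\sum_i\|(1-\Pi)N_i^T\Pi\|^2 .
\]
So the transpose of every element of $\bar\fl$ normalizes $\bar\fl$, and $[\bar\fl,\bar\fl^\perp]\subseteq\bar\fl^\perp$.

Let $Y\in\bar\fl$ and $Z=(1-\Pi)Y^T$. Then $[\bar\fl,Z]\subseteq\bar\fl\cap\bar\fl^\perp=0$. Also $\sum\|N_i^TZ\|^2=\sum\|N_iZ\|^2=0$, so $Z^T$ commutes with the $Y_i$ as well. By \eqref{E:Ye}, $Z-Z^T$ kills $e$. It therefore kills each $Y_ie=w_i$, and $Z=Z^T$. Being orthogonal to $Y$, the matrix $Z$ is then orthogonal to $Y^T$, so $Z=0$. Thus $\bar\fl$ is closed under transposition.

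The connected group with Lie algebra $\bar\fl+\R I$ consequently preserves both $\Omega$ and its dual cone. Both cones contain $e$, whose orbit is open. Each cone carries an invariant Riemannian metric, and an open orbit of a group of isometries is closed. So both cones equal that orbit, and $\Omega$ is homogeneous and self-dual. By the Koecher--Vinberg theorem, $J$ is a Jordan algebra in which $S_w$ is multiplication by $w$. The map $w\mapsto S_w$ is $K$-equivariant, so $K$ acts by automorphisms. Hence $\tr$ is $K$-invariant and equals $rz$.

The algebra $\bar\fl$ contains the $S_w$ and their commutators, hence all derivations. Finally, for $\tau\in E$ the restriction of $L_\tau$ to $J$ is skew, so it is a derivation. It therefore agrees on $J$ with an element of $\fk$, and $\tau\in\tau(\fn)$. The inclusion $\tau(\fn)\subseteq E$ is clear.
\end{proof}

\subsubsection{The representation}

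From now on we write points of $\R^n=J\oplus E$ as $(x,y)$.

\begin{lemma}\label{L:rep}
The subspace $E$ is $\fl$-invariant, and some element of $\fl$ is invertible on it. There are a $K$-equivariant representation $\phi$ of $J$ on $E$ and an $\fl$-equivariant symmetric bilinear map $\beta\colon E\times E\to J$, related by $(x,\beta(\tau,y))=\phi(x)\tau\cdot y$, such that
\begin{enumerate}
\item if $Y\in\fl$ restricts to $S_w$ on $J$, then the symmetric part of $Y|_E$ is $\frac12\phi(w)$;
\item for each $\tau\in E$, the map $(x,y)\mapsto(\beta(\tau,y),0)$ belongs to $\fg$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $E\ne0$. Since $\fk$ preserves $E$, each $X\in\fn$ has the form
\[
X(x,y)=\bigl(\beta(\tau(X),y),\,N_Xy\bigr),
\]
where $\beta$ is bilinear and $K$-equivariant, and $z(\beta(\tau,y))=\tau\cdot y$. Use \eqref{E:cocycle} with $P=I$. For two elements of $\fn$, its $J$-component says that $\beta$ is symmetric. For $Y\in\fl$ and $X\in\fn$ it says that $\tau([Y,X])=Y\tau(X)$. So $E$ is $\fl$-invariant, and computing $[Y,X]$ shows that $\beta$ is $\fl$-equivariant and that $N_{[Y,X]}=[Y|_E,N_X]$.

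Define $\phi$ by the stated relation. Then $\phi(e)=I$. For $Y$ as in (1), equivariance reads
\begin{equation}\label{E:phi}
\phi(w\circ x)=Y^T\phi(x)+\phi(x)Y\quad\text{on }E .
\end{equation}
Taking $x=e$ proves (1). Integrating \eqref{E:phi} gives $\phi(\exp w)=e^{Y^T}e^Y$, which has determinant one. By homogeneity, $(\Det\phi(x))^r=(\det x)^{\dim E}$ on $\Omega$, and hence on $J$. Replacing $x$ by $x-te$, we see that $\phi(x)$ has the same set of eigenvalues as $x$. So for $x=\sum\lambda_jc_j$ the operators $\phi(c_j)$ are orthogonal projections. Their sum is $I$, so they are mutually orthogonal, and $\phi(x^2)=\phi(x)^2$.

Now \eqref{E:phi} shows that the skew part of $Y|_E$ commutes with $\phi(J)$. Let $\lambda_j$ be the eigenvalues of $w$. The eigenvalues of $Y$ on $E$ then have real parts $\lambda_j/2$, and those on $\mathfrak{gl}(E)$ have real parts $(\lambda_k-\lambda_l)/2$. Since $r\ge2$, none of the linear forms $\lambda_j-\lambda_k+\lambda_l$ is a multiple of $\sum\lambda_i$. So we can choose $w\in J_0$ at which none of them vanishes. Then $Y$ is invertible on $E$, and its spectra on $E$ and on $\mathfrak{gl}(E)$ are disjoint. The maps $X\mapsto\tau(X)$ and $X\mapsto N_X$ commute with the action of $Y$. Hence the kernel of the second is mapped onto $E$ by the first. This is (2).
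\end{proof}

\begin{proof}[Proof of Proposition \ref{P:class}]
By Lemma~\ref{L:small} we may assume that $\dim J\ge2$.

\medskip
\textbf{The equation of the tube.} The ideal $\fl\cap\fn$ of $\fl$ lies in $\fk$, so the trace form is negative definite on it. It is therefore a compact direct summand of $\fl$. The quotient $\bar\fl$ is closed under transposition. So $\fl$ is reductive and acts semisimply on $J$. No nonzero $x\in J$ satisfies $J_0\circ x=0$. With Lemma~\ref{L:rep}, this shows that $J\oplus E$ has no trivial composition factor.

By (Q4), the $P_0$-action of $\fl$ has a unique fixed point. It is fixed by $K$, so it has the form $z_0e$. Move the origin there. The action becomes the $p$-action, where $p=P_0+z_0P_1$ vanishes on $J_0$. Being symmetric, $p$ preserves $E$. It is invertible there, because $P_1\tau=L_\tau e=0$ for $\tau\in E$. By \eqref{E:cocycle}, $p$ commutes with $\fl|_E$. So it commutes with the transposes, and with $\phi(J)$.

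The fields of this action, all tangent to $\cT$, are thus spanned by the linear fields in $\fl$ and the fields $(\beta(\tau,y),p\tau)$, $\tau\in E$. Put
\[
Q(y)=\tfrac12\beta(p^{-1}y,y),\qquad\Theta=x-Q(y).
\]
The map $\Theta$ is $\fl$-equivariant, and its fibers are the orbits of the fields $(\beta(\tau,y),p\tau)$. Since $\bar\fl$ annihilates $\det$, Remark~\ref{R:integral} shows that $\det\Theta$ is constant on $\cT$. If $r=2$ and $E=0$, this is a quadratic equation and we are done. We exclude that case from now on.

\medskip
\textbf{The signs.} A horizontal path in an orbit that starts on a slice of $\cT$ stays on that slice. Indeed, the slice is closed, and $\cT$ meets the orbit in an open subset of the orbit. So every such path is bounded.

On a fiber of $\Theta$, the height is a constant plus $\frac12p^{-1}y\cdot y$. In a level set of a nondegenerate indefinite quadratic form, every point lies on an unbounded path. Hence $p$ is definite on $E$. Replace $x$ by $-x$ if $p$ is negative, and use a suitable multiple of $|p|^{-1/2}y$ as the coordinate on $E$. Then $Q$ is the quadratic map of the representation $\phi$, and $\tr x=\tr\Theta+|y|^2$.

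At a point of $\cT$ write $\Theta=\sum\lambda_jc_j$. Within the orbit we may multiply the $\lambda_j$ by any positive numbers $\mu_j$ with product one, and vary $y$ freely.

Suppose that $E\ne0$ and that the least eigenvalue $\lambda_1$ is negative. Let $\mu_1=1/\mu_2$ grow from $1$ to infinity, with the other $\mu_j$ equal to $1$. Then $\tr\Theta$ decreases, and we can keep $\tr x$ constant by lengthening $y$. This is an unbounded horizontal path, which is impossible.

Suppose that $E=0$, so that $r\ge3$, and that $\lambda_1<0<\lambda_2$. By symmetry we may assume $\lambda_3\ge0$. For each $\mu_2\ge1$ the equation
\[
\mu_1\lambda_1+\mu_2\lambda_2+\lambda_3/(\mu_1\mu_2)=\lambda_1+\lambda_2+\lambda_3
\]
has a unique solution $\mu_1>0$, which is continuous in $\mu_2$. This again gives an unbounded horizontal path. So $x\in\pm\overline\Omega$ on $\cT$. No slice then has $\tr x=0$, so the sign is constant, and we may take it to be positive.

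In both cases, $\Theta(\cT)\subseteq\overline\Omega$.

\medskip
\textbf{The level.} Suppose that $\det\Theta=0$ on $\cT$. A slice of $\cT$ lies in a hyperplane $\tr x=t$, necessarily with $t>0$. It is contained in the boundary of the convex body $\{\Theta\in\overline\Omega,\ \tr x=t\}$, so it is the whole boundary. In particular it contains a point where two eigenvalues of $\Theta$ vanish. We can take $(tc,0)$ with $c$ a primitive idempotent if $r\ge3$, and $(Q(y),y)$ with $|y|^2=t$ if $E\ne0$. Let $c_1,c_2$ be idempotents belonging to these eigenvalues. The functions $\tr(c_1\circ\Theta)$ and $\tr(c_2\circ\Theta)$ are nonnegative on $\cT$ and vanish at that point, where their differentials on $\R^n$ are independent. This cannot happen on a smooth hypersurface.

So $\det\Theta$ is a positive constant, and a scaling $(x,y)\mapsto(s^2x,sy)$ makes it $1$. Finally, the sum of the units of the simple ideals in a $K$-orbit is fixed by $K$, so it equals $e$. Thus $K$ permutes the simple ideals transitively, together with their representations. Hence $(J,\phi)$ is as in Definition~\ref{D:det}.
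\end{proof}

\subsection{Main theorem}

It remains to pass from a dense set of cross-cuts to all of them, and then to all of $M$. By a \emph{model} we mean an affine image of one of the following: a cylinder over a compact connected hypersurface, a quadric from item (2) of the Main Theorem, the cone $z=|x|$, or a determinant hypersurface. Completing the square shows that a tube contained in a quadric is contained in a model.

Away from the vertex of the cone, a model that is not a cylinder is a connected real analytic hypersurface, and it is not tangent to a constant direction. So it shares no open piece with a different model.

\begin{proposition}[Local version]\label{P:local}
If $\Gamma_\xi$ is centered for all $\xi$ near $0$, then a neighborhood of $\Gamma_0$ in the tube lies in a model.
\end{proposition}

\begin{proof}
Call $\xi$ \emph{good} if a neighborhood of $\Gamma_\xi$ lies in a model. By Propositions \ref{P:poly} and \ref{P:class}, good parameters are dense near $0$. Take a point where $\Gamma_0$ has definite second fundamental form. It has a neighborhood $W$ in $\cT$ on which the second fundamental form of $\cT$ has rank at least $n-2$. An open piece of $W$ is then tangent to at most one constant direction.

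Choose a good $\xi_1$ such that $H_{\xi_1}$ crosses $\Gamma_0$ transversally at a point of $W$. For all sufficiently small $\xi$, the cross-cuts $\Gamma_\xi$ and $\Gamma_{\xi_1}$ meet in $W$. If $\xi$ is also good, their models share an open piece of $W$. So these models coincide, or they are cylinders with the same direction. By continuity, either all $\Gamma_\xi$ with $\xi$ small lie in one model, or $\cT$ is tangent to one constant direction along all of them. In the latter case a neighborhood of $\Gamma_0$ lies in the cylinder over $\Gamma_0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The cross-cuts of a cylinder are affine images of its base, and those of a quadric are ellipsoids. With Proposition~\ref{P:examples}, this shows that all the listed hypersurfaces have the stated property.

Conversely, assume that $F$ has the property, for ovaloid cross-cuts or for embedded ones. Take a cross-cut of that kind, in the hyperplane $z=0$. By Proposition~\ref{P:local}, $F$ embeds a neighborhood of it into a model $\cM$. The horizontal cross-cuts of $\cM$ occur for the heights in an interval $(z_-,z_+)$. They are ovaloids or translates of the first one, so they are of the kind under consideration. They cover $\cM$, except for one point at each finite end of the interval, to which they shrink.

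Let $(t_-,t_+)\subseteq(z_-,z_+)$ be the maximal interval over which the local inverse of $F$ extends to a continuous map
\[
s\colon\cM\cap\{t_-<z<t_+\}\to M,\qquad F\circ s=\mathrm{id}.
\]
This map is a local isometry. Suppose that $t_+<z_+$. By completeness, $s$ extends continuously to the cross-cut of $\cM$ at height $t_+$. Since $F$ is locally an embedding, the extension is smooth, and $F$ has the same tangent hyperplanes as $\cM$ along it. Its image is therefore a cross-cut of $F$ of the kind under consideration. Proposition~\ref{P:local} puts a neighborhood of it in a model, which shares a one-sided collar of that cross-cut with $\cM$. Such a collar determines a cylinder as well as any other model, so the new model is $\cM$. This contradicts maximality. Hence $t_+=z_+$, and likewise $t_-=z_-$.

By completeness, $s$ extends over the remaining points of $\cM$. It is injective, so it is open by invariance of domain. Its image is closed, because $\cM$ is closed and $F\circ s=\mathrm{id}$. As $M$ is connected, $s$ is onto, and $F$ embeds $M$ onto $\cM$. In particular $\cM$ is smooth, so it is not the cone. If it is a cylinder, its base is centered by hypothesis.
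\end{proof}

\begin{proof}[Proof of the Corollary]
We must exclude a determinant hypersurface $\cM$. By Propositions \ref{P:poly} and \ref{P:untwist}, it has an interval of parallel cross-cuts with a common symmetry group $K$. By homogeneity we may assume that they lie in hyperplanes $\tr x=t$, so that their centers are on $\R e$. Extended by $Ke=e$, the group preserves an open piece of $\cM$, and hence all of $\cM$. It therefore preserves the nonzero cubic term in \eqref{E:cubic}, contrary to the hypothesis.
\end{proof}

\end{document}
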